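\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\meso}{\rightsquigarrow}
\numberwithin{equation}{section}

\begin{document}

\title[Rough Fluxes and Hydrodynamic Limit]{Conservation Laws with Rough Fluxes and Hydrodynamic Limit for Attractive Zero Range Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L65, 60K35, 82C22}
\keywords{discontinuous flux, zero range process, hydrodynamic limit, site disorder, condensation, flux constraint, odometer}

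\begin{abstract}
We study the conservation laws
\[
\partial_t\rho+\gamma\cdot\nabla F(x,\rho)=0
\]
that govern asymmetric zero range processes with a site-dependent speed. Chen, Even and Klingenberg derived this equation in one dimension, for a mollified and almost everywhere continuous speed and for unbounded, subquadratic jump rates. We show that an attractive zero range process on any finite doubly stochastic network follows a deterministic lattice equation, with an explicit error that is uniform in the environment. We then pass to the limit in that equation. For unbounded rates, this gives the hydrodynamic limit in every dimension for measurable speeds, with no mollification and no growth condition. For bounded rates, it gives the limit in an ergodic environment at all densities, in every dimension and for jump laws with a finite nonzero mean, which settles a problem of Sepp\"al\"ainen. We also identify the limit when slow regions or slow sites create Dirac masses.
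\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{law}
\partial_t\rho+\gamma\cdot\nabla F(x,\rho)=0,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
where $\gamma\in\R^d\setminus\{0\}$, $\rho_0\ge0$ is bounded, and $F$ is nondecreasing in $\rho$ but only measurable in $x$. The model case is $F(x,\rho)=\lambda(x)h(\rho)$.

Two features put \eqref{law} outside the theory of Kruzhkov \cite{Kr}. First, his entropy inequalities involve the $x$-derivative of $F$. Baiti--Jenssen \cite{BJ} and Audusse--Perthame \cite{AP} avoided it by comparing with steady states instead of constants; see also Panov \cite{Pa}. Second, if $h$ is bounded, a slow region has a finite capacity. Mass that arrives too fast piles up, and the solution may cease to be a function.

In statistical mechanics, \eqref{law} is the expected Euler limit of the zero range process (ZRP) in which a particle leaves the site $u$ at rate $\lambda^N(u)g(\eta(u))$ and jumps by $z$ with probability $p(z)$. Here $\eta(u)$ is the number of particles at $u$, and $g$ is nondecreasing. Constant and continuous speeds were treated by Rezakhanlou \cite{Re} and Covert--Rezakhanlou \cite{CR}. Chen--Even--Klingenberg \cite[Theorem 4.1]{CEK} allowed $\lambda$ to be discontinuous on a closed null set. They assumed that $d=1$, that $p$ has finite range, that $g(n)\to\infty$ with $g(n)=o(n^2)$, and that $\lambda$ is mollified on the scale $N^{-\sigma}$ with $0<\sigma<1$.

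For bounded $g$, Benjamini--Ferrari--Landim \cite{BFL} treated ergodic speeds in any dimension, in a regime without condensation. Sepp\"al\"ainen \cite[Problem 1]{Se} asked for an extension to supercritical densities. After the totally asymmetric case of Krug--Sepp\"al\"ainen \cite{KS}, this was achieved by Bahadoran--Mountford--Ravishankar--Saada \cite{BMRS} for $d=1$, nearest-neighbor jumps and macroscopically dense slow sites. For separated slow sites they conjectured a limit with flux constraints \cite[\S3.3]{BMRS}; a totally asymmetric case goes back to Landim \cite{La}. Results for the totally asymmetric exclusion process with discontinuous rates are in \cite{GKS,BGS}.

Our approach separates the probability from the environment. Theorem \ref{meanfield} shows that the ZRP stays close to the lattice equation
\[
\dot r(u)=\sum_z p(z)\,\lambda^N(u-z)h(r(u-z))-\lambda^N(u)h(r(u)),
\]
with no regularity or averaging assumption on $\lambda^N$. Passing to the limit in this equation yields the hydrodynamic limit (Theorems \ref{main} and \ref{infinite}). The jump law only needs a finite nonzero mean and a support that generates $\Z^d$. The following cases are included.
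\begin{enumerate}
\item $g$ is unbounded with arbitrary growth, $d\ge1$, and $\lambda$ is measurable and not mollified. The limit satisfies the entropy inequalities of \cite{AP,BJ}. This contains \cite[Theorem 4.1]{CEK}.
\item $g$ is bounded, $d\ge1$, the environment is ergodic, and the density may be supercritical. This solves \cite[Problem 1]{Se}.
\item $g$ is bounded, and $\lambda$ is measurable ($d=1$) or piecewise continuous on polyhedra ($d\ge2$). The limit is a measure that obeys a flux constraint.
\item $d=1$, and either $g$ is unbounded or the jumps are nearest-neighbor. Then every sequence of environments has a subsequence along which the limit exists and is identified. In particular, separated slow sites produce constraints of the kind anticipated in \cite{BMRS}.
\end{enumerate}
The monotonicity of $g$ is used throughout. For slow sites that particles can bypass, we obtain the reduction to the lattice equation but do not identify a continuum limit.

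In Section 2, we define mild solutions of \eqref{law}, prove their uniqueness, and compare them with entropy solutions. In Section 3, we construct them as limits of the lattice equation. In Section 4, we prove the microscopic estimate and the hydrodynamic limit.

\section{Notion and uniqueness of mild solutions}

In this section we set up the limit problem on $\T^d=\R^d/\Z^d$; the whole space is treated in \S\ref{sec-infinite}. A function $f$ on $\T^d_N=\Z^d/N\Z^d$ is identified with the step function $x\mapsto f([Nx])$.

Let $g:\{0,1,\dots\}\to[0,\infty)$ be nondecreasing, with $g(0)=0<g(1)$ and $g_\infty=\sup g\le\infty$. For $0\le\beta<g_\infty$, define the probability measure
\begin{equation}\label{nu}
\nu_\beta(n)=\frac{\beta^n}{Z(\beta)\,g(1)\cdots g(n)},\qquad n\ge0,
\end{equation}
and let $R(\beta)$ be its mean. Then $R$ is a smooth bijection of $[0,g_\infty)$ onto $[0,\infty)$ with $R'>0$. We put $h=R^{-1}$, and $R(\beta)=\infty$ for $\beta\ge g_\infty$. The measures $\nu_\beta$ are stochastically ordered and $\int g\,d\nu_\beta=\beta$, so $h$ is $g_\infty$-Lipschitz when $g$ is bounded.

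Let $p$ be a probability on $\Z^d$ whose support generates the group $\Z^d$, with $\sum|z|p(z)<\infty$ and $\gamma=\sum zp(z)\neq0$. The environments are functions $\lambda^N:\T^d_N\to[\lambda_1,\lambda_2]$, where $0<\lambda_1\le\lambda_2<\infty$.

If $d=1$, we write $f^N\meso f$ for weak convergence of measures. If $d\ge2$, we fix $1\le\ell_N=o(\sqrt N)$ and a partition of $\T^d_N$ into blocks with sides between $\ell_N$ and $2\ell_N$. Then $f^N\meso f$ means that the block averages $\Pi_Nf^N$ converge to $f$ in $L^1$. We assume:
\begin{itemize}
\item[(H1)] There are probability measures $Q_x$ on $[\lambda_1,\lambda_2]$ such that $\psi(\lambda^N)\meso\int\psi\,dQ_x$ for every continuous $\psi$.
\end{itemize}
If $g$ is unbounded, we set $c\equiv\infty$ and assume nothing more. If $g$ is bounded, we assume that there is a lower semicontinuous \emph{capacity} $c:\T^d\to[\lambda_1g_\infty,\lambda_2g_\infty]$ such that
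\begin{itemize}
\item[(H2)] $\liminf g_\infty\lambda^N(u_N)\ge c(x)$ whenever $u_N/N\to x$;
\item[(H3)] for every point $x$ of almost every line parallel to $\gamma$, and every $\delta>0$, the set of $s\in(-\delta,\delta)$ with $Q_{x+s\gamma}\{\lambda:g_\infty\lambda<c(x)+\delta\}>0$ has positive measure.
\end{itemize}
When $d=1$, (H3) implies the following condition, which may replace it:
\begin{itemize}
\item[(H3')] For all $x$ and $\delta>0$, the cardinality of
\[
\Sigma_N(x,\delta)=\{u:|u/N-x|<\delta,\ g_\infty\lambda^N(u)<c(x)+\delta\}
\]
tends to infinity. If $p$ has no jump longer than $1$ in the direction of $\gamma$, it suffices that $\Sigma_N(x,\delta)\ne\emptyset$ for large $N$.
\end{itemize}
We refer to this set of assumptions as (H).

\begin{remark}\label{examples}
(a) If $\lambda^N\to\lambda$ in $L^1$, then (H1) holds with $Q_x=\delta_{\lambda(x)}$. This covers the cell averages of any measurable $\lambda$, and the point values of an a.e.\ continuous $\lambda$, mollified or not.

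(b) For cell averages, (H2) holds with $c(x)=g_\infty\lim_{\delta\to0}\operatorname{ess\,inf}_{|y-x|<\delta}\lambda(y)$. Then (H3) holds if $d=1$, or if $\lambda$ is uniformly continuous on each cell of a finite polyhedral partition.

(c) Let $\lambda^N$ be the restriction to a box of an ergodic field with marginal $Q$. By the ergodic theorem, (H) holds almost surely for $\ell_N\to\infty$, with $Q_x=Q$ and $c=g_\infty\min\operatorname{supp}Q$.

(d) Let $d=1$, and let $g$ be unbounded or $p$ nearest-neighbor. By the compactness of Young measures and of $\Gamma$-convergence, every sequence $\lambda^N$ has a subsequence that satisfies (H).
\end{remark}

The steady state with flux $\alpha\ge0$ is
\[
m(x,\alpha)=\int R(\alpha/\lambda)\,Q_x(d\lambda)\in[0,\infty].
\]
By (H1)--(H2), $Q_x$ is carried by $\{g_\infty\lambda\ge c(x)\}$ for a.e.\ $x$, so $m(x,\alpha)<\infty$ for $\alpha<c(x)$. The function $m(x,\cdot)$ is left-continuous, and for each $B$ there is an $L$ such that
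\begin{equation}\label{strict}
m(x,\alpha)\ge m(x,\alpha')+(\alpha-\alpha')/L\qquad\text{for }0\le\alpha'\le\alpha\le B.
\end{equation}
The flux $F(x,\cdot)$ is the inverse of $m(x,\cdot)$ on $[0,c(x))$, extended by the value $c(x)$ at higher densities. If $Q_x=\delta_{\lambda(x)}$ and $c=g_\infty\lambda$ a.e., then $F=\lambda h$.

\subsection{Notion of mild solutions}

We use the implicit Euler scheme for the time integral $w$ of the flux. Mass in excess of the steady state is allowed only where the flux equals the capacity.

\begin{definition}\label{mild}
Let $\tau>0$. A \emph{$\tau$-solution} is a sequence of bounded measurable functions $w^0=0,w^1,w^2,\dots$ with the following property. Along almost every line $s\mapsto x+s\gamma$, the $w^k$ have right-continuous representatives of locally bounded variation such that $\phi^k=(w^k-w^{k-1})/\tau$ satisfies $0\le\phi^k\le c$ at every point, and
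\begin{equation}\label{constraint}
\mu^k:=\big(\rho_0-m(\cdot,\phi^k)\big)\,ds-dw^k
\end{equation}
is a nonnegative measure carried by $\{\phi^k=c\}$.

If $w^{[t/\tau]}$ converges in $L^1$ to $w(t)$ as $\tau\to0$, the measure $\rho(t)=\rho_0-\gamma\cdot\nabla w(t)$ is called the \emph{mild solution} of \eqref{law}.
\end{definition}

\begin{lemma}\label{unique}
On each line, $w^{k-1}$ determines at most one bounded function $w^k$ with these properties. Hence $\tau$-solutions and mild solutions are unique.
\end{lemma}

\begin{proof}
Let $w_1,w_2$ be two such functions and $y=(w_1-w_2)_+$. Where $y>0$ we have $\phi_2<\phi_1\le c$, so $\mu_2$ vanishes there. The chain rule for right-continuous BV functions and \eqref{strict} give
\[
dy\le 1_{\{y>0\}}\,d(w_1-w_2)\le-(L\tau)^{-1}y\,ds.
\]
If $y$ were positive somewhere, it would be unbounded as $s\to-\infty$. Thus $w_1\le w_2$, and equality follows by symmetry.
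\end{proof}

\subsection{Relation to entropy solutions}

\begin{lemma}\label{resolvent}
Let $\tilde m(x,\alpha)$ be measurable in $x$, with $\tilde m(x,0)=0$ and with slopes in $\alpha\in\R$ between $1/L$ and $L$. For each $f\in L^2$, the equation $\tilde m(\cdot,\phi)+\tau\gamma\cdot\nabla\phi=f$ has a unique solution $\phi\in L^2$.
\end{lemma}

\begin{proof}
The operator $(L+\tau\gamma\cdot\nabla)^{-1}$ has norm at most $1/L$ on $L^2$. Hence the map $\phi\mapsto(L+\tau\gamma\cdot\nabla)^{-1}(f+L\phi-\tilde m(\cdot,\phi))$ is a strict contraction.
\end{proof}

\begin{proposition}\label{entropy}
Suppose that {\rm(a)} $g$ is unbounded, or {\rm(b)} $Q_x$ and $c$ do not depend on $x$. Then the mild solution exists, is bounded, belongs to $C([0,\infty);L^1)$, and satisfies
\begin{equation}\label{adapted}
\partial_t|\rho-\bar\rho(x)|+\gamma\cdot\nabla|F(x,\rho)-\alpha|\le0
\end{equation}
in the sense of distributions. In case {\rm(a)}, $\alpha\ge0$ is arbitrary and $\bar\rho=m(\cdot,\alpha)$. In case {\rm(b)}, $\bar\rho\ge0$ is an arbitrary constant and $\alpha=F(\bar\rho)$.
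\end{proposition}

Thus in case (a) we obtain the entropy inequalities of \cite{AP,BJ,CEK}, and in case (b) the Kruzhkov solution.

\begin{proof}
Let $\rho_i+\tau\gamma\cdot\nabla\phi_i=f_i$ in $L^2$, with $\phi_i=F(\cdot,\rho_i)$ and $i=1,2$. The derivative of $\phi_1-\phi_2$ vanishes a.e.\ on $\{\phi_1=\phi_2\}$. Multiplying the difference of the equations by $1_{\{\rho_1>\rho_2\}}$ therefore gives
\begin{equation}\label{kato}
(\rho_1-\rho_2)_++\tau\gamma\cdot\nabla(\phi_1-\phi_2)_+\le(f_1-f_2)_+.
\end{equation}
Fix a steady state $\hat\rho\ge\rho_0$ of the type in the statement. Let $\mathcal A\rho=\gamma\cdot\nabla F(\cdot,\rho)$, defined for those $\rho$ with $0\le\rho\le\hat\rho$ and $\mathcal A\rho\in L^2$. By \eqref{kato}, $\mathcal A$ is accretive in $L^1$. Its domain is dense in $\{0\le\rho\le\hat\rho\}$, as one sees from the functions $m(\cdot,\psi)$ with $\psi$ smooth in case (a), and from smooth functions in case (b).

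The equation $\rho+\tau\mathcal A\rho=f$ is solvable for $0\le f\le\hat\rho$. In case (a), modify $m$ outside the relevant range of $\alpha$ and use Lemma \ref{resolvent}; by \eqref{kato}, the solution stays between $0$ and $\hat\rho$. In case (b), do the same for the flux $F(\rho)+\delta\rho$ and let $\delta\to0$. The solutions are precompact in $L^1$, by \eqref{kato} applied to translates.

Under these accretivity and range conditions, the Crandall--Liggett theorem \cite{CL} states that $\rho^k=(I+\tau\mathcal A)^{-k}\rho_0$, with $k=[t/\tau]$, converges in $L^1$ to a continuous function of $t$, locally uniformly as $\tau\to0$. The sums $w^k=\tau\sum_{j=1}^kF(\cdot,\rho^j)$ form a $\tau$-solution, so this limit is the mild solution. Finally, apply \eqref{kato} to $\rho^k$ and $\bar\rho$ in both orders and let $\tau\to0$ to get \eqref{adapted}.
\end{proof}

\section{Existence of mild solutions}

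In this section we obtain the mild solution as the limit of the lattice equation.

\subsection{The lattice equation and its implicit scheme}\label{sec-scheme}

Let $p(u,v)$ be a doubly stochastic matrix on a finite set $S$. We write
\[
Pf(u)=\sum_vp(v,u)f(v),\qquad \Delta=P-I,\qquad\|f\|=\max_S|f|.
\]
Let $F_u$, $u\in S$, be nondecreasing and locally Lipschitz on $[0,\infty)$ with $F_u(0)=0$, and write $F(r)(u)=F_u(r(u))$. Given $r_0\ge0$, the equation $\dot r=\Delta F(r)$ preserves positivity and mass, so it has a global solution. We write it as
\begin{equation}\label{ode}
r_t=r_0+\Delta\bar U_t,\qquad \bar U_t=\int_0^tF(r_s)\,ds.
\end{equation}
Its implicit scheme with step $\tau$ is
\begin{equation}\label{scheme}
W^0=0,\qquad\rho^k=r_0+\Delta W^k\ge0,\qquad\phi^k=F(\rho^k),\qquad W^k=W^{k-1}+\tau\phi^k.
\end{equation}

\begin{lemma}\label{basic}
Suppose that $F(r_0)\le B$.
\begin{enumerate}
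\item[(i)] The scheme has a unique solution, and $0\le\phi^k\le B$.
\item[(ii)] Let $(\tilde W,\tilde\rho)$ solve the scheme for another flux $\tilde F$. If $\tilde F(\tilde\rho^j)\le F(\tilde\rho^j)$ for $j\le k$, then $\tilde W^k\le W^k$. The same holds with both inequalities reversed.
\item[(iii)] $\|\bar U_{k\tau}-W^k\|\le B\tau\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterate the map $\rho\mapsto\rho'$ defined by $\rho'+\tau F(\rho')=\rho^{k-1}+\tau PF(\rho)$, starting from $0$. The iterates increase and have mass at most that of $\rho^{k-1}$, so they converge to a solution $\rho^k$. At a maximum point of $\phi^k$ we have $\rho^k\le\rho^{k-1}$, whence $\phi^k\le B$ by induction.

At a maximum point of $\tilde W^j-W^j$ we have $\tilde\rho^j\le\rho^j$, so $\tilde\phi^j\le\phi^j$. Hence this maximum does not increase with $j$. The reversed case is similar. This proves (ii) and uniqueness.

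For (iii), let $\delta_k(t)=\max(\bar U_t-W^k)$ for $k\ge0$, and $\delta_k=\delta_0+|k|B\tau$ for $k<0$. At a maximum point, $r_t\le\rho^k$ and $\tau\phi^k\le\delta_{k-1}-\delta_k$. So $\dot\delta_k\le(\delta_{k-1}-\delta_k)/\tau$ a.e., and
\[
\delta_k(t)\le\E\,\delta_{k-\mathcal N}(0)\le B\tau\,\E(\mathcal N-k)_+,
\]
where $\mathcal N$ is Poisson with mean $t/\tau$. The quantities $\max(W^k-\bar U_t)$, replaced by $0$ for $k\le0$, obey the same differential inequality and are bounded by $B\tau\,\E(k-\mathcal N)_+$. Now take $t=k\tau$.
\end{proof}

We apply this on $S=\T^d_N$, with the periodized kernel $p$ and with $F_u=\lambda^N(u)h$. Use the step $N\tau$, and put $w^{k,N}=W^k/N$ and $A_N=N(I-P)$. Then
\begin{equation}\label{rescaled}
A_Nw^{k,N}+\rho^{k,N}=r_0^N,\qquad\frac{w^{k,N}-w^{k-1,N}}\tau=\phi^{k,N}=\lambda^Nh(\rho^{k,N}).
\end{equation}
For smooth $\psi$, $A_N\psi\to\gamma\cdot\nabla\psi$ uniformly.

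\begin{theorem}\label{existence}
Assume {\rm(H)}, $0\le r_0^N\le K$, and $r^N_0\meso\rho_0$. Then the $\tau$-solution exists for every $\tau>0$, and $w^{k,N}\to w^k$ in $L^1$ for every $k$. Moreover, the mild solution exists, and $\bar U^N_{Nt}/N\to w(t)$ in $L^1$, locally uniformly in $t$.
\end{theorem}

The second assertion follows from the first. Indeed, by Lemma \ref{basic} with $B=\lambda_2h(K)$, the difference $\bar U^N_{Nt}/N-w^{[t/\tau],N}$ is $O(\sqrt{t\tau}+\tau)$ uniformly in $N$. We prove the first assertion for fixed $\tau$ and $k$.

\subsection{Existence in one dimension}\label{sec-1d}

We may assume $\gamma>0$ and, if $g$ is bounded, (H3'). The proof has three steps.

\smallskip
{\it Step 1: Compactness.} Let $\partial f(u)=f(u)-f(u-1)$. Then $(I-P)f=\kappa*\partial f$, where
\[
\kappa(i)=\sum_{z>i}p(z)\quad(i\ge0),\qquad\kappa(i)=-\sum_{z\le i}p(z)\quad(i<0).
\]
We have $\kappa\in\ell^1(\Z)$ and $\sum\kappa=\gamma$. The Fourier transform of $\kappa$ is $(1-\hat p(\vartheta))/(1-e^{i\vartheta})$, which has no zero because the support of $p$ generates $\Z$. By Wiener's lemma, $\kappa$ has a convolution inverse $\kappa'\in\ell^1(\Z)$. Therefore
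\begin{equation}\label{bv}
N|\partial w^{j,N}|\le|\kappa'|*(K+\rho^{j,N}).
\end{equation}
Since $\rho^{j,N}$ has mass at most $K$, the $w^{j,N}$ are bounded in BV. Along a subsequence, for all $j\le k$, $\rho^{j,N}$ converges weakly to a measure $\rho^j$, and $w^{j,N}$ converges in $L^1$ to a right-continuous function $w^j$ with $\gamma\,dw^j=\rho_0\,dx-\rho^j$.

Call $x$ \emph{regular} if it is an atom of none of these measures. By \eqref{bv}, if $x$ is regular and $u_N/N\to x$, then $w^{j,N}(u_N)\to w^j(x)$.

We also note a consequence of the law of large numbers for the random walk $X_n$ with step law $p$. Let $y^N$ be uniformly bounded, with $A_Ny^N\le C$ near $x$. If $u_N/N\to x$ and $s>0$ is small, then
\begin{equation}\label{walk}
y^N(u_N)\le\E\,y^N(u_N-X_{[sN]})+Cs+o(1),
\end{equation}
and $(u_N-X_{[sN]})/N\to x-s\gamma$ in probability. We use this for values of $s\to0$ such that $x-s\gamma$ is regular.

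\smallskip
{\it Step 2: The jump formula.} We claim that, at every $x$,
\begin{equation}\label{jump}
w^j(x)=\sigma_j:=\min\{w^j(x-),\ w^{j-1}(x)+\tau c(x)\}.
\end{equation}
Put $\sigma_0=0$. We prove \eqref{jump} by induction on $j$, together with
\begin{gather}
\liminf_N w^{j,N}(u_N)\ge\sigma_j\quad\text{whenever }u_N/N\to x,\label{low}\\
\lim_{\delta\to0}\limsup_N\max_{\Sigma_N(x,\delta)}w^{j,N}\le\sigma_j\quad\text{if $g$ is bounded}.\label{up}
\end{gather}

Let $\sigma<\sigma_j$ and $y^N=(\sigma-w^{j,N})_+$. By \eqref{low} for $j-1$, at sites near $x$ where $y^N>0$, the flux $\phi^{j,N}$ is bounded by a constant smaller than $c(x)$. By (H2), $\rho^{j,N}$ is then bounded at these sites. Hence $A_Ny^N\le C$ near $x$. Since $w^j>\sigma$ just to the left of $x$, \eqref{walk} gives $y^N(u_N)\to0$. This proves \eqref{low}. Approaching $x$ by regular points from the right, we get $w^j(x)\ge\sigma_j$.

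If $g$ is unbounded, the reverse inequality follows from $\gamma\,dw^j\le K\,dx$. So let $g$ be bounded. Since $A_Nw^{j,N}\le K$, \eqref{walk} gives $\limsup w^{j,N}(u_N)\le w^j(x-)$. On $\Sigma_N(x,\delta)$ we also have $w^{j,N}\le w^{j-1,N}+\tau(c(x)+\delta)$. With the induction hypothesis, these two bounds prove \eqref{up}.

Now let $\sigma>\sigma_j$ and $y^N=(w^{j,N}-\sigma)_+$. For small $\delta$ and large $N$, $y^N$ vanishes on $\Sigma_N(x,\delta)$. There is a site $u_N\in\Sigma_N(x,\delta)$ with
\[
\kappa*y^N(u_N)\le o(1).
\]
Indeed, if $p(z)=0$ for $z\ge2$, then $\kappa(i)\le0$ for $i\ne0$ and any site of $\Sigma_N$ will do. Otherwise $|\Sigma_N|\to\infty$. The total variation of $y^N$ is bounded, so the average of $y^N(u-i)$ over $u\in\Sigma_N$ is at most $C\min(1,|i|/|\Sigma_N|)$. Thus the average of $|\kappa*y^N|$ over $\Sigma_N$ tends to zero.

Since $N\partial(\kappa*y^N)=A_Ny^N\le K$, we obtain $\gamma(w^j(x')-\sigma)_+\le3K\delta$ at every regular $x'\in(x+\delta,x+2\delta)$. Letting $\delta\to0$ gives $w^j(x)\le\sigma$. This proves \eqref{jump}.

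\smallskip
{\it Step 3: Identification.} By \eqref{jump}, $\phi^j\le c$ everywhere, and $\rho^j$ has no atom where $\phi^j<c$. For each $n$, (H1) and the strong convergence of $\phi^{j,N}$ give
\[
\min(\rho^{j,N},n)\rightharpoonup\int\min\big(R(\phi^j/\lambda),n\big)\,Q_x(d\lambda).
\]
Letting $n\to\infty$ shows that $\mu^j\ge0$. Near a regular point where $\phi^j<c$, the $\rho^{j,N}$ are bounded, so $\mu^j$ vanishes there. The irregular points are countable, so $\mu^j$ is carried by $\{\phi^j=c\}$. By Lemma \ref{unique}, the whole sequence converges. \qed

\subsection{Existence in higher dimensions}

We first treat bi-Lipschitz fluxes, and then enclose the given flux between two of them.

\smallskip
{\it Step 1: Bi-Lipschitz fluxes.} Replace $F_u$ by the inverse of a function $R^N_u$ with $R^N_u(0)=0$ and slopes in $[1/L,L]$. Suppose that $R^N(\alpha)\meso\tilde m(\cdot,\alpha)$ for each $\alpha$. We claim that $\phi^{j,N}\to\phi^j$ in $L^2$ and $\rho^{j,N}\meso\rho^j=\tilde m(\cdot,\phi^j)$, where $\rho^0=\rho_0$ and $\phi^j$ is the solution of $\rho^j+\tau\gamma\cdot\nabla\phi^j=\rho^{j-1}$ given by Lemma \ref{resolvent}.

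Assume that $\rho^{j-1,N}\meso\rho^{j-1}$, and write $\phi^N=\phi^{j,N}$. All the functions are uniformly bounded by Lemma \ref{basic}. Multiplying $R^N(\phi^N)+\tau A_N\phi^N=\rho^{j-1,N}$ by $\phi^N$ gives
\[
\frac N2\sum_zp(z)\|\phi^N(\cdot+z)-\phi^N\|_{L^2}^2=\langle A_N\phi^N,\phi^N\rangle\le C.
\]
Since the support of $p$ generates $\Z^d$, the Poincar\'e inequality on the blocks yields
\begin{equation}\label{slow}
\|\phi^N-\Pi_N\phi^N\|_{L^2}\le C\ell_N/\sqrt N\to0.
\end{equation}
For smooth $\psi$,
\[
f^N:=\rho^{j-1,N}-R^N(\psi)-\tau A_N\psi\ \meso\ f:=\rho^{j-1}-\tilde m(\cdot,\psi)-\tau\gamma\cdot\nabla\psi.
\]
The monotonicity of $R^N$ and of $A_N$, together with \eqref{slow}, gives
\[
L^{-1}\|\phi^N-\psi\|_{L^2}^2\le\langle f^N,\phi^N-\psi\rangle=\langle\Pi_Nf^N,\phi^N-\psi\rangle+o(1).
\]
So $\limsup\|\phi^N-\psi\|_{L^2}\le L\|f\|_{L^2}$. Taking for $\psi$ mollifications of $\phi^j$ makes $f$ arbitrarily small, and the claim follows.

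If $g$ is unbounded, this proves the theorem, since only the values of $R(\alpha/\lambda)$ with $\alpha\le B$ enter the scheme.

\smallskip
{\it Step 2: Upper and lower fluxes.} Let $g$ be bounded, so that each $F_u$ is Lipschitz with constant $L=\lambda_2g_\infty$. For $n\ge K$, let $R^+_u(\alpha)$ equal $R(\alpha/\lambda^N(u))$ as long as this is at most $n$, and continue it with slope $1/L$. Its inverse is at least $F_u$.

Next, choose smooth functions $c_n$ with $0<c_n<c$ that increase to $c$, and $\delta_n>0$ with $c_n+3\delta_n\le c$. By (H2), $g_\infty\lambda^N\ge c_n+2\delta_n$ for large $N$. With $c_n$ evaluated at $u/N$, put
\[
R_u^-(\alpha)=R\big(\min(\alpha,c_n)/\lambda^N(u)\big)+\Lambda_n(\alpha-c_n)_+.
\]
In the scheme for $R^-$, at a positive maximum of $\phi^j-c_n$ we have $\rho^j\le\rho^{j-1}+\tau\|A_Nc_n\|$. By induction,
\[
\Lambda_n(\phi^j-c_n)_+\le K+j\tau\|A_Nc_n\|.
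\]
Choose $\Lambda_n$, independently of $N$, so large that $\phi^j\le c_n+\delta_n$ for $j\le k$ and that $R_u^-(\alpha)\ge R(\alpha/\lambda^N(u))$ for $\alpha\le c_n+\delta_n$.

By Lemma \ref{basic}(ii), $w^{k,N}$ lies between the solutions of the schemes for $R^-$ and $R^+$. By Step 1, these converge as $N\to\infty$ to functions $w^k_{\pm,n}$. They are bounded uniformly in $n$, and on almost every line they are Lipschitz and solve
\[
\partial_sw^j_{\pm,n}+m_{\pm,n}(\cdot,\phi^j_{\pm,n})=\rho_0,\qquad j\le k,
\]
where $m_{\pm,n}$ is the average of $R^\pm$ with respect to $Q_x$.

\smallskip
{\it Step 3: The limit $n\to\infty$.} Fix such a line, on which (H3) holds, and fix one of the two signs. Since $\partial_sw^j_{\pm,n}\le K$, Helly's theorem gives right-continuous limits $w^j$, $j\le k$, along a subsequence. If $x$ is a point of continuity of all the $w^j$, again called regular, then $w^j_{\pm,n}(x_n)\to w^j(x)$ whenever $x_n\to x$. We follow \S\ref{sec-1d}, with $\partial_s$ in place of $A_N$. Estimate \eqref{walk} is now an integration along the line.

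If $b<c(x)$, then for large $n$ we have $m_{\pm,n}(y,\alpha)=m(y,\alpha)\le C$ for all $\alpha\le b$ and a.e.\ $y$ near $x$. This gives \eqref{low} as before. It also shows that $\mu^j$ vanishes near regular points where $\phi^j<c$.

We have $m_{+,n}\uparrow m$, and $m_{-,n}(\cdot,\phi^j_{-,n})\ge m(\cdot,\phi^j_{-,n})$. By left-continuity of $m$ and Fatou's lemma, $\mu^j\ge0$. In particular, $m(\cdot,\phi^j)<\infty$ a.e. Hence (H3) provides regular points $y_\delta\to x$ on the line with $\phi^j(y_\delta)<c(x)+\delta$ for all $j\le k$. As the jumps of $w^j$ are downward, induction on $j$ gives
\[
w^j(x)\le\limsup_{\delta\to0}w^j(y_\delta)\le\sigma_j.
\]
So \eqref{jump} holds, and the $w^j$ satisfy Definition \ref{mild} on the line.

By Lemma \ref{unique}, $w^k_{+,n}$ and $w^k_{-,n}$ converge a.e.\ to the same function $w^k$. Together with Step 2, this proves Theorem \ref{existence}. \qed

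\section{Hydrodynamic limit of a zero range process with rough speed parameter}

In this section we compare the particle system with \eqref{ode}. The proofs in \cite{Re,CR,CEK} rest on a microscopic entropy inequality and block estimates. We work instead with the \emph{odometer} $U_t(u)$, the number of jumps from $u$ up to time $t$, and with the maximum principle.

Several tools come from internal aggregation: the stacks of Diaconis--Fulton \cite{DF}, the control of fluctuations by the Green function as in Lawler--Bramson--Griffeath \cite{LBG}, and the comparison of odometers as in Levine--Peres \cite{LP}. The final recursion is that of Crandall--Liggett \cite{CL}. A different quantitative method, for centered jumps and smooth profiles, is due to Marahrens--Menegaki--Mouhot \cite{MMM}.

\subsection{The particle system and the main theorem}

Let $S$ and $p(u,v)$ be as in \S\ref{sec-scheme}. Give each site a nondecreasing rate $g_u$ with $g_u(0)=0<g_u(1)$. The ZRP $\eta_t$ has the generator
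\[
\mathcal Lf(\eta)=\sum_{u,v}g_u(\eta(u))\,p(u,v)\big(f(\eta^{u,v})-f(\eta)\big),
\]
where $\eta^{u,v}$ is obtained by moving one particle from $u$ to $v$. Define $\nu_{u,\beta}$, $Z_u$ and $R_u$ from $g_u$ as in \eqref{nu}, and let $F_u=R_u^{-1}$, extended by $0$ to negative arguments. We denote by $\eta^N$ the process on $\T^d_N$ with $g_u=\lambda^N(u)g$, for which $F_u=\lambda^N(u)h$.

Under the basic coupling, two copies of the ZRP keep their order and their $\ell^1$-distance does not increase \cite{An}.

\begin{theorem}[Hydrodynamic limit]\label{main}
Assume {\rm(H)}, and let $\eta_0^N\meso\rho_0$ in probability, with $\rho_0\in L^\infty$. If $d\ge2$, assume also that
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{N\to\infty}\E\|(\eta_0^N-K)_+\|_{L^1}=0.
\end{equation}
Let $\rho$ be the mild solution of \eqref{law}. Then, for all $J\in C(\T^d)$ and $T_0<\infty$,
\[
\sup_{t\le T_0}\Big|N^{-d}\sum_uJ(u/N)\,\eta^N_{Nt}(u)-\int J\,d\rho(t)\Big|\to0\quad\text{in probability}.
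\]
\end{theorem}

\begin{remark}
For $d\ge2$, the scale $o(\sqrt N)$ in (H1) cannot be replaced by a scale $\ell_N\gg\sqrt N$. Take $g(n)=n$ and nearest-neighbor jumps with drift along the first axis. Let $\lambda^N$ alternate between $\lambda_1$ and $\lambda_2$ on layers parallel to that axis, of width much larger than $\sqrt N$ and much smaller than $\ell_N$. The particles are independent, and most of them stay in their layer up to time $Nt$. The profile therefore splits into two parts with different velocities, whereas \eqref{law} is a linear transport equation with one velocity.
\end{remark}

\subsection{The mean-field estimate at microscopic level}

We return to a general network. Let $B,L\ge1$ and $r_0\ge0$ satisfy
\begin{equation}\label{BL}
F(r_0)\le B,\qquad\text{and each $F_u$ is $L$-Lipschitz on $\{F_u\le B+1\}$}.
\end{equation}
For $g_u=\lambda^N(u)g$, this holds with constants that depend only on $g$, $\lambda_1$, $\lambda_2$ and $\|r_0\|$. If $g$ is bounded, they do not depend on $r_0$.

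For $T\ge3$, put $\theta=1/T$, $q=(1-\theta)p$ and $q^s=(q+q^{\mathsf T})/2$. Define
\[
G(u,v)=\sum_{n\ge0}q^n(u,v),\qquad G^s(u,v)=\sum_{n\ge0}(q^s)^n(u,v),\qquad\Gamma=\max_uG^s(u,u),
\]
and $Gf(v)=\sum_uf(u)G(u,v)$. The matrices $\theta G$ and $\theta G^s$ are doubly stochastic, and
\begin{equation}\label{green}
f=-\Delta Gf+\theta PGf,\qquad\|G\Delta f\|\le2\|f\|.
\end{equation}

\begin{theorem}[Mean-field estimate]\label{meanfield}
Assume \eqref{BL}. There is a constant $C=C(B,L)$ with the following property. Let $0<\eps\le1/C$ and $a\ge\log T$, and let the initial configuration $\eta_0$ be deterministic. Suppose that
\begin{equation}\label{small}
a^3\Gamma\le\eps^{10}T,\qquad\|G(\eta_0-r_0)\|\le\eps^4T.
\end{equation}
Then, with probability at least $1-C|S|Te^{-a}$,
\[
\sup_{t\le T}\big(\|U_t-\bar U_t\|+\|G(\eta_t-r_t)\|\big)\le C\eps T.
\]
\end{theorem}

\begin{remark}\label{rate}
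On $\T^d_N$, fix $z\ne0$ with $p(z)>0$. Then $G^s(u,u)$ is at most the average of $(\theta+\frac12p(z)(1-\cos\vartheta\cdot z))^{-1}$ over $\vartheta\in\frac{2\pi}N\T_N^d$. Hence $\Gamma\le C(\sqrt T+T/N)$. For $r_0=\eta_0$ and $N\le T\le N^2$, the error is therefore $O(T^{19/20}(\log N)^{3/10})$ with high probability. This uses neither the drift nor a moment of $p$. We do not expect the exponent to be optimal.
\end{remark}

We may assume that $1/\eps$ is an integer. From now until the end of \S\ref{sec-iteration}, constants depend only on $B$ and $L$, $\eps$ is small in terms of them, and
\[
\tau=\eps^2T,\qquad t_0=\eps^3T,\qquad\omega=\eps^4T.
\]
An event is \emph{likely} if it fails with probability at most $C|S|e^{-a}$. Note that $e^{-a}\le1/T\le\eps^{10}$.

For $f=G(\cdot,x)$ we have $f-qf=1_x$, so $f(x)=\langle f,(I-q^s)f\rangle$. The Cauchy--Schwarz inequality for this quadratic form gives $f(x)^2\le f(x)G^s(x,x)$. Consequently
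\[
G(u,x)\le G(x,x)\le\Gamma.
\]

\begin{lemma}\label{noise}
Consider a sequence of moves in which the origin $u_i$ is determined by the past and the destination $v_i$ has conditional law $p(u_i,\cdot)$. Let $M=\sum_i(1_{v_i}-p(u_i,\cdot))$, summed over the moves made so far. It is likely that $\|GM\|\le\omega$ as long as no site has been the origin of more than $(2B+4)T$ moves.
\end{lemma}

\begin{proof}
Fix $x$ and let $f=G(\cdot,x)$. Then $GM(x)$ is a martingale with increments bounded by $\Gamma$. Since $p$ is doubly stochastic,
\[
\sum_u\big(p(f^2)-(pf)^2\big)(u)\le\sum_u\big(f^2-(qf)^2\big)(u)=f(x)+qf(x)\le2\Gamma.
\]
So the predictable variation is at most $v=C\Gamma T$ during the period considered. By Freedman's inequality \cite{Fr}, $|GM(x)|$ exceeds $\omega$ in this period with probability at most $2\exp(-\omega^2/(2v+2\Gamma\omega))\le2e^{-a}$.
\end{proof}

\begin{lemma}\label{indep}
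Let $X_u$, $u\in D\subset S$, be independent, with $\E e^{\eps X_u}\le1$. It is likely that $X\le f+\eps$ on $D$ for some function $f$ with $\|Gf\|\le2\omega$.
\end{lemma}

\begin{proof}
Let $\tilde X$ be $X$ truncated at $\pm a/\eps$. By Markov's inequality, it is likely that $X\le\tilde X$. Also $\eps\E\tilde X_u\le\E e^{\eps\tilde X_u}-1\le e^{-a}\le\eps^2$. Take $f=\tilde X-\E\tilde X$ on $D$ and $f=0$ elsewhere. Since $\sum_uG(u,x)^2\le\Gamma T$, Hoeffding's inequality shows that it is likely that $\|Gf\|\le(a/\eps)\sqrt{2a\Gamma T}\le2\omega$.
\end{proof}

Our comparison process is an open network $\xi$ with rates $g'_u$ and a parameter $b'$, where $0<b'\le B+2$ and $b'<\sup_n g_u'(n)$ for all $u$. Its jumps are those of the ZRP, except that each jumping particle is discarded with probability $\theta$. New particles enter each site at rate $\theta b'$.

We use three classical facts \cite[\S2.4]{Ke}. The product of the measures \eqref{nu}, built from $g'_u$ with parameter $b'$, is invariant. The time reversal of the stationary process is the network of the same kind with kernel $p^{\mathsf T}$. In equilibrium, the particles discarded from the different sites form independent Poisson processes of rate $\theta b'$.

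\begin{lemma}\label{stationary}
For the stationary network $\xi$, it is likely that $\|U^\xi_{t_0}-b't_0\|\le C\omega$.
\end{lemma}

\begin{proof}
We use a forward and a backward martingale, in the manner of Lyons--Zheng \cite{LZ}. Fix $x$, and put
\[
\varkappa=\pm\eps/\Gamma,\qquad z=1+\varkappa G^s(\cdot,x),\qquad\Psi(\xi)=\prod_uz(u)^{\xi(u)}.
\]
Then $|z-1|\le\eps$. The generator $\mathcal L$ of $\xi$ satisfies
\[
\frac{\mathcal L\Psi}\Psi=\sum_ug_u'(\xi(u))\frac{(q-I)(z-1)(u)}{z(u)}+\theta b'\sum_u(z(u)-1).
\]
The reversed generator $\mathcal L^*$ satisfies the same formula with $q^{\mathsf T}$. Since $(q^s-I)(z-1)=-\varkappa1_x$,
\[
\frac{\mathcal L\Psi+\mathcal L^*\Psi}{2\Psi}=-\frac{\varkappa\,g'_x(\xi(x))}{z(x)}+\varkappa b'.
\]
The two variables
\[
\frac{\Psi(\xi_{t_0})}{\Psi(\xi_0)}\exp\Big(-\int_0^{t_0}\frac{\mathcal L\Psi}\Psi\,dt\Big),\qquad\frac{\Psi(\xi_0)}{\Psi(\xi_{t_0})}\exp\Big(-\int_0^{t_0}\frac{\mathcal L^*\Psi}\Psi\,dt\Big)
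\]
have mean at most $1$, and so does their geometric mean. With $\Lambda=\int_0^{t_0}g_x'(\xi_t(x))\,dt$, this says that $\E\exp(\varkappa\Lambda/z(x)-\varkappa b't_0)\le1$. Using both signs, we find
\[
|\Lambda-b't_0|\le\eps b't_0+2a\Gamma/\eps\le C\omega
\]
except with probability $2e^{-a}$. Finally, $\E\exp(\pm\eps U^\xi_{t_0}(x)-(e^{\pm\eps}-1)\Lambda)\le1$. So $|U^\xi_{t_0}(x)-\Lambda|\le\eps\Lambda+a/\eps$ except with probability $2e^{-a}$.
\end{proof}

The next proposition is the microscopic form of the maximum principle used in Lemma \ref{basic}(iii).

\begin{proposition}\label{key}
Let the ZRP start from any deterministic configuration $\eta^*$. Let $D\subset S$ and $0\le b\le B$. Let $\varrho\ge0$ satisfy $F(\varrho)\le B$, and let $0\le V\le(2B+2)T$.
\begin{enumerate}
\item[(i)] Suppose that $F(\varrho)\le b$ and $\eta^*\le\varrho-\Delta V+\eps$ on $D$. Then the following implication is likely: if $U_{t_0}\le V$ on $S\setminus D$, then $U_{t_0}\le V+bt_0+C\omega$ on $S$.
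\item[(ii)] Suppose that $F(\varrho)\ge b$ and $\eta^*\ge\varrho+\Delta V-\eps$ on $D$, and that $V\ge(B+1)t_0$ on $S\setminus D$. Then it is likely that $U_{t_0}\ge bt_0-V-C\omega$ on $S$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{key}}

The proof has four steps.

\smallskip
{\it Step 1: Choice of the stationary network.} Outside $D$, take $g_u'(n)=n$. On $D$ we use the identity
\[
\log\int e^{sn}\,\nu_{u,\beta}(dn)=\int_0^sR_u(\beta e^y)\,dy.
\]

In case (i), let $b'=(b+5L\eps)e^\eps$ and $X=\varrho+5\eps-\xi_0$. If $b'<\sup g_u$, take $g_u'=g_u$. Then $R_u(b'e^{-\eps})\ge\varrho(u)+5\eps$ by \eqref{BL}, so $\E e^{\eps X_u}\le1$. If $b'\ge\sup g_u$, take $g'_u(n)=(1+\delta)b'$ for $n\ge1$. Then $\xi_0(u)$ is geometric with mean $1/\delta$, and $\E e^{\eps X_u}\le1$ for small $\delta$.

In case (ii), there is nothing to prove if $b\le5L\eps$. Otherwise let $b'=(b-5L\eps)e^{-\eps}$, $g_u'=g_u$ and $X=\xi_0-\varrho+5\eps$. Then $R_u(b'e^\eps)\le\varrho(u)-5\eps$, so again $\E e^{\eps X_u}\le1$.

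Write $(\xi^1,\xi^2)=(\eta,\xi)$ in case (i), and $(\xi^1,\xi^2)=(\xi,\eta)$ in case (ii). Let $U^1,U^2$ be the odometers. On $D$, the rate function of $\xi^1$ is at most that of $\xi^2$, and
\[
\xi^1_0-\xi^2_0\le X-\Delta V-4\eps.
\]
In case (i), let $E_t(u)$ count the discarded jumps of $\xi$ whose destination was $u$. In case (ii), let it count the new particles of $\xi$ that entered at $u$. In both cases the $E_{t_0}(u)$ are independent Poisson variables with mean $b'\eps^3$.

Lemma \ref{indep} applies to $X$ and to $E_{t_0}-2b'\eps^3$. So it is likely that
\begin{equation}\label{excess}
\xi_0^1-\xi_0^2+E_{t_0}\le f-\Delta V-\eps\quad\text{on }D,\qquad\text{with }\|Gf\|\le4\omega.
\end{equation}

\smallskip
{\it Step 2: The coupling.} Give each site $u$ a unit Poisson process on $(0,\infty)^2$ and a stack of independent destinations with law $p(u,\cdot)$. These, the initial state of $\xi$, its new particles and its discarding decisions are all independent. At a Poisson point $(t,y)$ of $u$, a network jumps from $u$ if $y$ is at most its current rate there. The $n$th jump of $\xi^1$ from $u$ uses the $n$th entry of the stack.

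The network $\xi^2$ shares the stacks with auxiliary moves, called \emph{topplings}, which move no particle of either network. Each jump of $\xi^2$ from $u$, and each toppling at $u$, takes the first entry not yet taken by $\xi^2$ or by a toppling. Let $Y(u)$ and $Y'(u)$ count the topplings with origin $u$ and with destination $u$, and put
\[
\zeta=\xi^1_0-\xi^2_0+E+Y'-Y.
\]
At time $0$, topple each $u\notin D$ exactly $[V(u)]$ times. Then, and after each increase of $E$, topple sites of $D$ with $\zeta>0$, one at a time, until $\zeta\le0$ on $D$. Stop toppling for good if $\|Y\|$ reaches $(2B+3)T$.

Every entry taken by $\xi^2$ or by a toppling is independent of all that they have used before. Hence both networks have the correct law. Moreover, $Y'-Y=\Delta Y+M$, where $M$ is as in Lemma \ref{noise}.

\smallskip
{\it Step 3: The topplings are few.} Work on the likely event on which \eqref{excess} holds and $\|GM\|\le\omega$. Consider any stage up to time $t_0$, and put $\chi=G(f+M)$, so that $\|\chi\|\le5\omega$. A site of $D$ that has toppled has $\zeta\ge0$. At such a site, \eqref{excess} and \eqref{green} give
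\[
0\le\zeta\le\Delta(Y-V-\chi)+\theta P\chi-\eps<\Delta(Y-V-\chi).
\]
So the maximum of $Y-V-\chi$ is not attained at such a site. At all other sites $Y\le V$. Therefore
\begin{equation}\label{few}
Y\le V+10\omega\quad\text{on }S.
\end{equation}
In particular, the stopping rule is never used.

\smallskip
{\it Step 4: Comparison.} Suppose that $U^1_{t_0}\le V$ outside $D$. We claim that $U^1\le U^2+Y$ on $[0,t_0]$. This is clear outside $D$.

Suppose that the inequality holds up to a Poisson point of some $u\in D$, with equality at $u$. Then every entry used by $\xi^1$ has been taken by $\xi^2$ or by a toppling. Counting arrivals and departures at $u$ gives
\[
\xi^1(u)\le\xi^2(u)+\zeta(u)\le\xi^2(u).
\]
So if $\xi^1$ jumps at this point, then $\xi^2$ jumps too. This proves the claim.

By \eqref{few}, $U^1_{t_0}\le U^2_{t_0}+V+10\omega$. By Lemma \ref{stationary}, it is likely that $\|U^\xi_{t_0}-bt_0\|\le C\omega$. This gives (i). It also gives (ii), because there $U^\xi_{t_0}\le(B+1)t_0\le V$ outside $D$. \qed

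\subsection{Proof of Theorem \ref{meanfield}}\label{sec-iteration}

Let $W^k,\rho^k,\phi^k$, $0\le k\le\eps^{-2}$, solve \eqref{scheme}. Write $\eta_t=\eta_0+\Delta U_t+M_t$, with $M_t$ as in Lemma \ref{noise}, and put
\[
\tilde U_t=U_t-G(M_t+\eta_0-r_0).
\]
By Lemma \ref{noise}, \eqref{small} and \eqref{green}, it is likely that
\begin{equation}\label{tilde}
\|\tilde U_t-U_t\|\le2\omega,\qquad\|\eta_t-r_0-\Delta\tilde U_t\|\le\eps
\end{equation}
as long as $\|U_t\|\le(2B+4)T$.

We apply Proposition \ref{key} conditionally on the past, at the times $t=jt_0<T$ and for each $k$. This makes at most $C\eps^{-5}\le CT$ applications, and we work on the event that all their conclusions hold. We prove along the way that $\|U_t\|\le(B+1)t$ at these times. This bound justifies \eqref{tilde} and keeps the functions $V$ below within $[0,(2B+2)T]$.

\smallskip
{\it Step 1: Upper bound.} Put
\[
\delta_k(t)=\max(\tilde U_t-W^k),\qquad V^k=W^k+\delta_k(t)-\tilde U_t\ge0.
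\]
By \eqref{tilde}, $\eta_t\le\rho^k-\Delta V^k+\eps$. Part (i), with $D=S$, $b=B$ and $\varrho=\rho^k$, gives
\begin{equation}\label{crude}
U_{t+t_0}-U_t\le V^k+Bt_0+C\omega\le V^k+(B+1)t_0.
\end{equation}
For $k=0$ this yields $\|U_{t+t_0}\|\le\|U_t\|+(B+1)t_0$, as required. It also yields $\delta_0(t+t_0)\le\delta_0(t)+Bt_0+C\omega$.

For $k\ge1$ we have $\delta_{k-1}\ge\delta_k$. Take
\[
b=\min\Big\{B,\ \frac{\delta_{k-1}(t)-\delta_k(t)+(B+1)t_0}\tau\Big\},\qquad D=\{\phi^k\le b\}.
\]
Outside $D$,
\[
V^k-V^{k-1}=\tau\phi^k+\delta_k-\delta_{k-1}\ge(B+1)t_0.
\]
So $U_{t+t_0}-U_t\le V^k$ there, by \eqref{crude} for $k-1$. Part (i) now gives $\delta_k(t+t_0)\le\delta_k(t)+bt_0+C\omega$. Since $t_0/\tau=\eps$,
\begin{equation}\label{rec}
\delta_k(t+t_0)\le(1-\eps)\delta_k(t)+\eps\delta_{k-1}(t)+C\omega.
\end{equation}
If we set $\delta_k=\delta_0+|k|B\tau$ for $k<0$, then \eqref{rec} also holds for $k\le0$. Iterate it $k/\eps\le\eps^{-3}$ times. With $\mathcal N$ binomial with parameters $k/\eps$ and $\eps$, we obtain
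\[
\delta_k(k\tau)\le B\tau\,\E(\mathcal N-k)_++C\eps^{-3}\omega\le B\tau\sqrt k+C\eps T\le C\eps T.
\]

\smallskip
{\it Step 2: Lower bound.} Now put
\[
\delta_k(t)=\max(W^k-\tilde U_t),\qquad V^k=\tilde U_t-W^k+\delta_k(t)\ge0,
\]
so that $\eta_t\ge\rho^k+\Delta V^k-\eps$. For $k\ge1$ take
\[
b=\tau^{-1}\big(\delta_k(t)-\delta_{k-1}(t)-(B+1)t_0\big)_+\le B,\qquad D=\{\phi^k\ge b\}.
\]
Outside $D$,
\[
V^k\ge V^k-V^{k-1}=\delta_k-\delta_{k-1}-\tau\phi^k\ge(B+1)t_0.
\]
Part (ii) gives $\delta_k(t+t_0)\le\delta_k(t)-bt_0+C\omega$, which implies \eqref{rec} again. If we set $\delta_k=\delta_0$ for $k<0$, then \eqref{rec} holds for $k\le0$ because $U$ is nondecreasing. Hence
\[
\delta_k(k\tau)\le B\tau\,\E(k-\mathcal N)_++C\eps^{-3}\omega\le C\eps T.
\]

\smallskip
{\it Step 3: Conclusion.} Steps 1--2 and Lemma \ref{basic}(iii) give $\|U_{k\tau}-\bar U_{k\tau}\|\le C\eps T$. Both odometers are nondecreasing and $\|W^{k+1}-W^k\|\le B\tau$, so the bound extends to all $t\le T$. Finally,
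\[
G(\eta_t-r_t)=G\Delta(U_t-\bar U_t)+G(M_t+\eta_0-r_0),
\]
and the right side is $O(\eps T)$ by \eqref{green} and \eqref{tilde}. \qed

\subsection{Proof of Theorem \ref{main}}

We may assume that $J$ is smooth and $T_0\ge1$. Put $T=NT_0$ and $a=(d+2)\log N$. By Remark \ref{rate}, the first condition in \eqref{small} holds for every fixed $\eps$ when $N$ is large. We condition on the initial configurations, passing to subsequences along which they converge almost surely.

If $d=1$, let $r^N_0$ be the cell averages of $\rho_0$. Since the limit measure has no atoms, the distribution functions of $\eta_0^N$ converge uniformly. Hence $\eta_0^N-r_0^N=\partial H^N+e_N$, where $\|H^N\|=o(N)$ and $e_N\to0$ is a constant. As $\partial H^N=-\Delta(\kappa'*H^N)$, \eqref{green} gives $\|G(\eta_0^N-r_0^N)\|=o(N)$.

If $d\ge2$, fix an integer $K\ge\|\rho_0\|_\infty$. In each block, remove the particles above height $K$, and put back as many as possible on sites of the block without exceeding that height. The new configuration has block averages $\min(\Pi_N\eta_0^N,K)$, so it still has the profile $\rho_0$. Under the basic coupling, the process changes by at most $2\|(\eta_0^N-K)_+\|_{L^1}$ in $L^1$ at all times. By \eqref{ui}, it suffices to treat the new configuration, and we take $r_0^N$ equal to it.

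In both cases Theorem \ref{meanfield} gives
\[
\sup_{t\le T}\|\theta G(\eta^N_t-r^N_t)\|\to0\quad\text{in probability}.
\]
The function $\tilde J=T(I-q)J$ is bounded uniformly in $N$, and $\langle f,J\rangle=\langle\theta Gf,\tilde J\rangle$ for every $f$. So we may replace $\eta^N$ by $r^N$. By \eqref{ode} and Theorem \ref{existence},
\[
\langle r^N_{Nt},J\rangle\to\langle\rho_0,J\rangle+\langle w(t),\gamma\cdot\nabla J\rangle=\int J\,d\rho(t),
\]
uniformly for $t\le T_0$. \qed

\subsection{The infinite lattice}\label{sec-infinite}

On $\Z^d$ we define the ZRP as the increasing limit, under the basic coupling, of the processes in finite cubes with absorption outside. The hypotheses of Theorem \ref{main} are now understood locally, with $\rho_0\in L^\infty(\R^d)$.

For an integer $M$, restrict the data to $[-M,M]^d$ and identify opposite faces. If $c$ is not constant, also reset $\lambda^N=\lambda_1$ and $c=\lambda_1g_\infty$ outside the open cube $\Omega_M=(1-M,M-1)^d$. The hypotheses of Theorem \ref{main} then hold on this torus. Let $\rho^M$ be the corresponding mild solution.

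\begin{theorem}\label{infinite}
Let the hypotheses of Theorem \ref{main} hold locally on $\R^d$. If $g$ is unbounded, assume also that the law of $\eta^N_0$ is stochastically dominated by $\bigotimes_u\nu_{B/\lambda^N(u)}$ for some fixed $B$. Then $\rho^M(t)$ converges locally in total variation to a measure $\rho(t)$, locally uniformly in $t$. For all $t\ge0$ and $J\in C_c(\R^d)$,
\[
N^{-d}\sum_{u\in\Z^d}J(u/N)\,\eta^N_{Nt}(u)\to\int J\,d\rho(t)\quad\text{in probability}.
\]
In the two cases of Proposition \ref{entropy}, $\rho$ is bounded, belongs to $C([0,\infty);L^1_{\rm loc})$, and satisfies \eqref{adapted}.
\end{theorem}

\begin{proof}
Let $\eta'$ be the process in $N\Omega_M$ with absorption outside. Let $\zeta$ be either the process on the torus or an absorbed process in a larger cube. We couple them so that $\eta'\le\zeta$.

The rates $\lambda^N(u)g(\zeta_t(u))$ are uniformly integrable. This is clear if $g$ is bounded. Otherwise, comparison with a stationary network shows that $\zeta_t(u)$ is stochastically dominated by $\nu_{B/\lambda_1}$. Hence, on $N\Omega_M$,
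\[
0\le\E\big[\lambda^Ng(\zeta)-\lambda^Ng(\eta')\big]\le A\,\E(\zeta-\eta')+\epsilon(A),
\]
where $\epsilon(A)\to0$ as $A\to\infty$.

Write $x=s\gamma+y$ with $y\perp\gamma$, and take
\[
\chi(t,x)=\chi_1(s-At)\chi_2(s)\chi_3(y).
\]
The factors are smooth with values in $[0,1]$. The function $\chi_1$ increases and vanishes near $-\infty$, the function $\chi_2$ decreases and vanishes near $+\infty$, and $\chi_3$ has compact support. Given a compact set $\mathcal K$, we choose them so that $\chi=1$ on $[0,T_0]\times\mathcal K$, with $\chi_3$ independent of $A$. Then
\[
\partial_t\chi+A(\gamma\cdot\nabla\chi)_+\le0,\qquad\int(\gamma\cdot\nabla\chi)_+\,dx\le C(\mathcal K).
\]
For $M\ge M(A)$, the support of $\chi$ lies in $\Omega_M$ up to time $T_0$. Since $p$ has a finite mean, $N(p\chi-\chi)\to\gamma\cdot\nabla\chi$ in $L^1$. Applying the generator, we get
\[
\frac d{dt}\E\langle\zeta_{Nt}-\eta'_{Nt},\chi\rangle\le C(\mathcal K)\epsilon(A)+o(1)\qquad\text{as }N\to\infty,
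\]
uniformly in the choice of $\zeta$.

Thus, for $t\le T_0$, the processes on $\Z^d$ and on the torus differ in mean by at most $2C(\mathcal K)T_0\epsilon(A)+o(1)$ in $L^1(\mathcal K)$. By Theorem \ref{main}, the $\rho^M(t)$ are Cauchy in total variation on the interior of $\mathcal K$, and the stated convergence follows. In the cases of Proposition \ref{entropy}, the $\rho^M$ are uniformly bounded, and \eqref{adapted} passes to the limit.
\end{proof}

In the setting of \cite{CEK}, the uniqueness theorem of Audusse--Perthame \cite{AP} identifies $\rho$ with the entropy solution considered there. In the setting of Remark \ref{examples}(c) with bounded $g$, $\rho$ is the Kruzhkov solution for the flux that equals $c$ above the critical density $m(c)$.

\end{document}
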